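\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\bK}{\mathbb K}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\Pic}{{\rm Pic}}

\begin{document}

\title{Null divisors and semiampleness on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the criterion of Laface and Testa for all nef divisors to be semiample on a smooth projective rational surface with pseudo-effective anticanonical divisor. Given a nef divisor that is not semiample, we count its sections on a minimal orthogonal curve on which it is non-trivial. The argument works in every characteristic and uses no vanishing theorem of Kodaira type.
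\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $\bK$, with no restriction on the characteristic, and a smooth projective rational surface $X$ over it. For $X$ to be a Mori dream space in the sense of~\cite{HK}, all its nef divisors must be semiample. They are if the Iitaka dimension of $-K_X$ is $2$, by~\cite{TVV}, or $1$, by~\cite{AL}. Laface and Testa~\cite[Theorems~4.1 and~5.4]{LT} settled the question whenever some positive multiple of $-K_X$ is effective. If $|{-K_X}|$ is empty, then all nef divisors are semiample. If $|{-K_X}|$ has a member $E$, then they are all semiample exactly when those orthogonal to $K_X$ generate a finite subgroup of $\Pic(E)$.

The proof in~\cite{LT} is divided into cases, according to whether $-K_X$ is effective, whether the nef divisor $N$ is orthogonal to $K_X$, and whether $N$ is big. It uses the vanishing theorems of Kodaira and Kawamata--Viehweg, which need a separate justification in positive characteristic. It also uses an induction on contractions of exceptional curves, and facts going back to Artin~\cite{Ar} on line bundles on non-reduced curves $B$ with $h^1(B,\cO_B)=0$. When $-K_X$ is effective, the criterion can alternatively be read off Harbourne's description of base loci on anticanonical surfaces~\cite[Theorem~III.1]{Hb}, a much finer result with a longer proof.

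We replace these tools by one observation. Let $Z$ be minimal among the effective divisors orthogonal to $N$ on which $N$ is non-trivial. Removing one component of $Z$ shows that $\cO_Z(N)$ has exactly one section fewer than $\cO_Z$, or equivalently that
\[
h^0(X,K_X+Z)=1+h^1(Z,\cO_Z(N)).
\]
If $N$ is not semiample, this identity both produces an anticanonical divisor inside $Z$ and shows that $N$ is non-trivial on it. The two halves of the criterion are thus proved at once, from textbook facts alone.

The other two ingredients are not new, and we prove them in full. The rigidity of divisors orthogonal to $N$, and its use in passing from a multiple of $-K_X$ to $-K_X$ itself, come from the proof of~\cite[Theorem~4.1]{LT}. That semiampleness is detected on a thickening of the orthogonal curves is a principle found in~\cite{Ke}, \cite[Lemma~2.2]{LT} and~\cite[Theorem~1.4]{Bi}. Removing components one at a time and choosing minimal cycles are familiar devices in the theory of surface singularities~\cite{Ar,La}, but we have not seen the identity above applied to this problem.

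Section~\ref{notation} lists the standard facts that we need. Section~\ref{null} contains three lemmas on divisors orthogonal to a nef divisor. In Section~\ref{main} we combine them to determine which nef divisors are semiample, and we obtain the criterion of Laface and Testa as Corollary~\ref{criterion}. Section~\ref{examples} illustrates the argument with two examples.

\section{Notation} \label{notation}

Throughout, $X$ is a smooth projective rational surface over $\bK$. Thus ${\rm H}^1(X,\cO_X)={\rm H}^2(X,\cO_X)=0$, the group $\Pic(X)$ is finitely generated, and numerical equivalence agrees with linear equivalence, written $\sim$. A divisor is \emph{nef} if its degree on each integral curve is non-negative, and \emph{semiample} if some positive multiple of it is base point free.

We view an effective divisor $D$ as a subscheme of $X$, and write $N_D\in\Pic(D)$ for the class of the restriction $\cO_D(N)$ of a divisor $N$. We allow $D=0$, in which case $N_D$ is trivial and all cohomology groups are zero.

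Besides the Riemann--Roch formula and Serre duality, we use the following forms of three classical theorems (see~\cite[II.7, III.5 and V.1]{Ha}).
\begin{itemize}
\item (Serre) All large multiples $A$ of an ample divisor are base point free and satisfy ${\rm H}^1(X,A)=0$.
\item (Nakai--Moishezon) A nef divisor has non-negative square, and its sum with an ample divisor is ample.
\item (Hodge) If $N,M\not\sim0$ are nef and $N\cdot M=0$, then $M^2=0$ and $aN\sim bM$ for some positive integers $a,b$.
\end{itemize}

For an effective divisor $D$, the sequence $0\to\cO_X(-D)\to\cO_X\to\cO_D\to0$ and Serre duality give
\begin{equation} \label{adj}
h^1(D,\cO_D)=h^2(X,-D)=h^0(X,K_X+D).
\end{equation}
For a nef divisor $N$, the Riemann--Roch formula gives
\begin{equation} \label{rr}
h^0(X,N)\geq 1+\tfrac12(N^2-K_X\cdot N).
\end{equation}
Here $h^2(X,N)=h^0(X,K_X-N)$ vanishes because $K_X-N$ is negative on a nef class, namely the pull-back of a line or of a fiber under a birational morphism to $\bP^2$ or to a Hirzebruch surface.

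\section{Null divisors} \label{null}

In this section $N$ is a nef divisor on $X$.

\begin{definition}
An effective divisor $D$ is \emph{null} for $N$ if $N\cdot D=0$.
\end{definition}

Since $N$ is nef, $D$ is null precisely when each of its components is.

\begin{lemma} \label{rigid}
If $N$ is not semiample, then $|D|=\{D\}$ for every null divisor $D$.
\end{lemma}

\begin{proof}
Otherwise the moving part $M$ of $|D|$ is non-zero, nef and null. By the Hodge Index Theorem, $M^2=0$ and $aN\sim bM$ with $a,b>0$. Two members of $|M|$ without common components are then disjoint. Hence $M$ is base point free and $N$ is semiample, a contradiction.
\end{proof}

\begin{lemma} \label{exists}
If $K_X\cdot N\leq0$ and $N$ is not semiample, then $N_B$ is non-trivial for some null divisor $B$.
\end{lemma}

\begin{proof}
We first find an integer $m>0$ and a null divisor $B$ such that $mN-B$ is base point free and ${\rm H}^1(X,mN-B)=0$. If $N^2=0$, take $m=1$ and $B\in|N|$, which exists by~\eqref{rr}. If $N^2>0$, fix an ample divisor $H$. By Riemann--Roch, $aN-H$ has a non-zero section for large $a$. Write $aN\sim H+B+G$, where $B$ is null, $G$ is effective, and $N$ is positive on each component of $G$. For large $b$ the divisor $G+bN$ is nef, so
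\[
(a+b)N-B\sim H+(G+bN)
\]
is ample. By Serre's theorem it suffices to multiply $a+b$ and $B$ by the same large integer.

Now $mN$ has no base points outside $B$, and every section of $\cO_B(mN)$ lifts to $X$. If $N_B$ were trivial, then $mN$ would have no base points on $B$ either, and $N$ would be semiample.
\end{proof}

\begin{lemma} \label{minimal}
Let $Z$ be a null divisor such that $N_Z$ is non-trivial, while $N_Y$ is trivial for every effective divisor $Y<Z$. Then
\[
h^0(X,K_X+Z)=1+h^1(Z,\cO_Z(N)).
\]
\end{lemma}

\begin{proof}
Write $Z=Y+C$, with $C$ an integral curve and $Y$ effective. Since $N_Y$ is trivial, restriction to $C$ gives two exact sequences with the same kernel:
\begin{gather*}
0\longrightarrow\cO_Y(-C)\longrightarrow\cO_Z\longrightarrow\cO_C\longrightarrow0,\\
0\longrightarrow\cO_Y(-C)\longrightarrow\cO_Z(N)\longrightarrow\cO_C(N)\longrightarrow0.
\end{gather*}
In the first one, ${\rm H}^0(Z,\cO_Z)$ maps onto ${\rm H}^0(C,\cO_C)=\bK$.

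In the second one, every global section $s$ of $\cO_Z(N)$ restricts to zero on $C$. Indeed, $N$ has degree zero on each integral component of $Z$, so on each of them $s$ vanishes either everywhere or nowhere. Moreover $Z$ is connected, by minimality. Thus if $s|_C\neq0$, then $s$ vanishes nowhere on $Z$ and trivializes $\cO_Z(N)$, which is excluded.

It follows that
\[
h^0(Z,\cO_Z)=1+h^0(Y,\cO_Y(-C))=1+h^0(Z,\cO_Z(N)).
\]
By Riemann--Roch, $\chi(\cO_Z(N))-\chi(\cO_Z)=N\cdot Z=0$. Hence $h^1(Z,\cO_Z)=1+h^1(Z,\cO_Z(N))$, and~\eqref{adj} gives the statement.
\end{proof}

\section{A multiple of the anticanonical divisor is effective} \label{main}

In this section we suppose that $|{-eK_X}|$ has a member $\Delta$ for some integer $e>0$. By Remark~\ref{psef}, this amounts to asking that $-K_X$ be pseudo-effective.

\begin{theorem} \label{single}
A nef divisor $N$ on $X$ fails to be semiample if and only if $K_X\cdot N=0$ and there is a divisor $E\in|{-K_X}|$ such that $N_E$ has infinite order. In that case $E$ is the only member of $|{-K_X}|$.
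\end{theorem}

\begin{proof}
Suppose that $N$ is not semiample. We have $eK_X\cdot N=-\Delta\cdot N\leq0$, so by Lemma~\ref{exists} there is a null divisor $Z$ with $N_Z$ non-trivial. Choose $Z$ minimal. By Lemma~\ref{minimal},
\begin{equation} \label{key}
h^0(X,K_X+Z)=1+h^1(Z,\cO_Z(N)).
\end{equation}
In particular $|K_X+Z|$ has a member $Z'$. The inequalities $0\leq N\cdot Z'=N\cdot K_X\leq0$ show that $K_X\cdot N=0$ and that $Z'$ is null.

By Lemma~\ref{rigid} applied to $Z'$, the left side of~\eqref{key} equals $1$, so $h^1(Z,\cO_Z(N))=0$. By the same lemma applied to $eZ$, the linear equivalence $eZ\sim eZ'+\Delta$ is an equality. Hence $E:=Z-Z'$ is an effective anticanonical divisor with $E\leq Z$. It is null, so $|{-K_X}|=\{E\}$.

The sheaf $\cO_E(N)$ is a quotient of $\cO_Z(N)$ and $Z$ has dimension one, so $h^1(E,\cO_E(N))=0$. On the other hand $h^1(E,\cO_E)=1$ by~\eqref{adj}. Thus $N_E$ is non-trivial. For each $r>0$ the divisor $rN$ is also nef and not semiample, so it too is non-trivial on the unique anticanonical divisor $E$. Therefore $N_E$ has infinite order.

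Conversely, suppose that $K_X\cdot N=0$, that $E\in|{-K_X}|$, and that $rN$ is base point free for some $r>0$. A general member of $|rN|$ contains no component of $E$, and so misses $E$ because $N\cdot E=0$. Hence $N_E$ has finite order.
\end{proof}

\begin{cor}[{\cite[Theorems~4.1 and~5.4]{LT}}] \label{criterion}
Suppose that a positive multiple of $-K_X$ is effective.
\begin{enumerate}
\item[(i)] If $|{-K_X}|$ is empty, then all nef divisors on $X$ are semiample.
\item[(ii)] If $E\in|{-K_X}|$, then all nef divisors on $X$ are semiample if and only if the group
\[
\Gamma:=\langle\, N_E : N\text{ nef},\ K_X\cdot N=0\,\rangle\subset\Pic(E)
\]
is finite.
\end{enumerate}
\end{cor}

\begin{proof}
Part~(i) is contained in Theorem~\ref{single}. In the setting of~(ii), the theorem, with its uniqueness statement, says that all nef divisors are semiample exactly when all the displayed generators of $\Gamma$ have finite order. This is equivalent to the finiteness of $\Gamma$, since $\Gamma$ lies in the image of the finitely generated abelian group $\Pic(X)$.
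\end{proof}

\begin{remark} \label{psef}
The theorems of~\cite{LT} are stated under the hypothesis of this section. It is known that this hypothesis holds as soon as $-K_X$ is pseudo-effective (compare~\cite{Sa}), for the following reason. By the Zariski decomposition (\cite{Fu}, \cite[Theorem~14.14]{Ba}), a pseudo-effective divisor on a smooth projective surface is the sum of a nef $\bQ$-divisor and an effective $\bQ$-divisor. The nef part $P$ of $-K_X$ satisfies $-K_X\cdot P\geq0$. By~\eqref{rr} a positive multiple of $P$ is linearly equivalent to an effective divisor, and hence so is a positive multiple of $-K_X$.
\end{remark}

\begin{remark}
The first paragraph of the proof of Theorem~\ref{single} uses $\Delta$ only to get $K_X\cdot N\leq0$. It therefore also shows that, on any smooth projective rational surface, a nef divisor $N$ with $K_X\cdot N<0$ is semiample. This is the first assertion of~\cite[Lemma~3.1]{LT}.
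\end{remark}

\section{Examples of minimal null divisors} \label{examples}

We follow the proof of Theorem~\ref{single} on two classical surfaces, both of which appear in~\cite{LT}. Let $S$ be the blow-up of $\bP^2$ at nine distinct points of a smooth cubic. The strict transform $C$ of the cubic is a nef anticanonical divisor with $C^2=0$.

\begin{example}
Suppose that $\cO_C(C)$ has infinite order, and take $X=S$ and $N=C$. Then $N$ is not semiample, and the proof runs with $Z=C$, $Z'=0$ and $E=C$.
\end{example}

\begin{example}
Suppose that $\cO_C(C)$ has order two, so that $|2C|$ is a base point free pencil, and that this pencil has an integral member with a node. Let $X$ be the blow-up of $S$ at the node, $R$ the exceptional curve, and $\Delta\in|{-2K_X}|$ the strict transform of that member. The node is not on $C$, so we may regard $C$ as a curve on $X$, with $K_X\sim R-C$.

For $N=C$, Lemma~\ref{minimal} applies to $Z=C$ and yields $Z'=R$. However, the linear equivalence $2Z\sim2Z'+\Delta$ is not an equality, and $|{-K_X}|$ is empty. Here $N$ is semiample, so Lemma~\ref{rigid} does not apply, and indeed the null divisor $2Z$ moves.
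\end{example}

\end{document}
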